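\documentclass[conference]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Full}{Full-CSP}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}

\begin{document}

\title{A Complexity Dichotomy for Monotone Classes of Constraint Satisfaction Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For Constraint Satisfaction Problems (CSPs) in which every pair of variables is constrained, Feder and Hell obtained a dichotomy between NP-completeness and quasi-polynomial time. Whether quasi-polynomial can be improved to polynomial has been determined only for particular problems. The known general algorithms cover the solutions of an instance by easy subinstances, and such covers can require superpolynomial size.

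We prove that every class of binary CSP instances which is closed under deleting variables and values and under tightening constraints is either solvable in polynomial time or NP-hard. The domains may be unbounded, and the class may be arbitrary. Hardness occurs exactly when the class contains arbitrarily many variables with three mutually unconstrained values each. As a consequence, we answer the question of Feder and Hell for all binary languages on three elements, and for all binary languages closed under subrelations.
\end{abstract}

\section{Introduction}

An instance of the binary \emph{Constraint Satisfaction Problem} consists of variables, a finite list of values for each variable, and a relation for each pair of variables. One asks for a choice of values which respects all relations. The problem is NP-complete, and much of its theory concerns the restrictions that make it tractable. If the relations come from a fixed finite language and any pair of variables may be left unconstrained, then the problem is in P or NP-complete. This was conjectured by Feder and Vardi~\cite{FV} and proved by Bulatov~\cite{Bul17} and Zhuk~\cite{Zhuk}.

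The picture changes if leaving a pair unconstrained is not an option. This happens in \emph{list matrix partition} problems~\cite{FHKM,Hell}, where both the edges and the non-edges of an input graph impose constraints. Feder and Hell~\cite{FH} studied the phenomenon under the name of \emph{full} CSPs.

\begin{definition}
Let $\Gamma$ be a set of binary relations on a finite set $D$ which is closed under taking converses. The problem $\Full(\Gamma)$ is the binary CSP restricted to the instances where the lists are subsets of $D$ and \emph{every} pair of distinct variables is constrained by a relation from $\Gamma$.
\end{definition}

Feder and Hell proved for a range of full CSPs, including all list matrix partition problems, that each is NP-complete or solvable in time $n^{O(\log n)}$. This left the following question.

\begin{problem}[Feder-Hell]\label{prob:FH}
Is $\Full(\Gamma)$ in P or NP-complete for every $\Gamma$?
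\end{problem}

The question is difficult already for three values. Its best known special case is \emph{$3$-compatible colouring}. Here the edges of a complete graph carry three colours, and the vertices have to be coloured so that no edge has the colour of both of its endpoints. The running time for this problem was lowered to $n^{O(\log n/\log\log n)}$ in~\cite{FHKS}, and finally to a polynomial by Cygan, Pilipczuk, Pilipczuk, and Wojtaszczyk~\cite{CPPW}. For three values and an arbitrary forbidden pair on each pair of variables, Anand, Lee, and Sharma~\cite{ALS} give a quasi-polynomial algorithm. We are not aware of an earlier polynomial one.

In these problems, tractability is due to the absence of a large unconstrained part in the instance. The following parameter measures the size of such a part. We write $L_v$ for the list of a variable $v$, and $R_{uv}$ for the relation on the pair $(u,v)$.

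\begin{definition}\label{def:cube}
A \emph{$k$-cube} in an instance $\cI$ consists of distinct variables $x_1,\ldots,x_k$ and three-element sets $T_i\subseteq L_{x_i}$ such that $T_i\times T_j\subseteq R_{x_ix_j}$ whenever $i\neq j$. The \emph{dimension} of $\cI$ is the largest $k\geq 0$ for which $\cI$ has a $k$-cube.
\end{definition}

We show that bounded dimension implies polynomial-time solvability, without any assumption on the relations or on the size of the lists. This classifies all monotone classes of instances, and it solves Problem~\ref{prob:FH} in the cases named in Corollary~\ref{cor:full}. We do not solve Problem~\ref{prob:FH} for all languages.

\subsection{The main result}

Instances of dimension $0$ are those whose lists have at most two elements, and they are instances of $2$-SAT. Already dimension $1$ is much richer.

\begin{example}
Suppose that there are three values and that every pair of variables forbids at least one pair of values. Then the dimension is at most $1$. This covers $3$-compatible colouring together with arbitrary additional binary constraints. The same bound holds if there are five values and every pair of variables forbids the graph of some permutation, because two three-element subsets of a five-element set intersect.
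\end{example}

\begin{example}
Consider a $3$-CNF formula such that among any $k+1$ clauses of length three, some two contain complementary literals. There is no condition on the shorter clauses. View each clause as a variable whose values are its literals, and forbid complementary choices. The resulting instance has dimension at most $k$, and it has a solution if, and only if, the formula is satisfiable.
\end{example}

\begin{theorem}\label{thm:main}
Let $k\geq 1$. Given a binary instance $\cI$ of dimension at most $k$, one can find a solution of $\cI$, or determine that there is none, in deterministic time $|\cI|^{O(k^2)}$.
\end{theorem}

The lists are part of the input, and the exponent does not depend on their size. The number three in Definition~\ref{def:cube} cannot be raised, as $3$-colouring shows. Moreover, the exponent has to grow with $k$ unless $\mathrm{FPT}=\mathrm{W[1]}$, since instances with $k$ variables express the multicoloured clique problem.

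We say that $\cI'$ is \emph{below} $\cI$ if it can be obtained from $\cI$ by deleting variables, deleting values, removing pairs from relations, and renaming variables or the values of a variable. A class of instances is \emph{monotone} if it contains everything below any of its members.

\begin{corollary}\label{cor:monotone}
Let $\cC$ be a monotone class of binary instances. If the dimension is bounded on $\cC$, then the CSP restricted to $\cC$ is solvable in polynomial time. Otherwise, it is NP-hard.

In particular, let $\cH$ be any set of instances, and let $\cC$ consist of the instances with no member of $\cH$ below them. Then the first case applies if, and only if, some member of $\cH$ has only lists of size at most three.
\end{corollary}

The dichotomy extends to every fixed arity. Arities above two are much easier, and we treat them in Proposition~\ref{prop:arity}. For full CSPs we obtain the following.

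\begin{corollary}\label{cor:full}
Let $\Gamma$ be a set of binary relations on a finite set $D$, closed under converses.
\begin{enumerate}
\item If no relation of $\Gamma$ contains $T\times T$ for a three-element set $T\subseteq D$, then $\Full(\Gamma)$ is in P.
\item If $\Gamma$ is closed under subrelations, then $\Full(\Gamma)$ is NP-complete in all other cases.
\item If $|D|\leq 3$, then $\Full(\Gamma)$ is in P or NP-complete.
\end{enumerate}
\end{corollary}

\subsection{Related work}

List matrix partitions of graphs with four parts were classified in~\cite{CEHS} up to the so-called stubborn problem, which was solved in~\cite{CPPW}. Digraphs with three parts were treated in~\cite{FHT}. Item~(3) of Corollary~\ref{cor:full} allows any number of edge colours and directions. The cases of Problem~\ref{prob:FH} which we leave open have at least four values, and some three of these values can be left unconstrained.

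The quasi-polynomial algorithms of~\cite{FHKM,FH} rest on a halving argument, related to the protocol of Yannakakis for the clique versus stable set problem~\cite{Yan}. One guesses a value which shortens a constant fraction of the long lists, and repeats this logarithmically often. Our proof keeps the idea that each surviving long list confines the values of the other variables. However, the halving argument covers \emph{all} solutions by instances of $2$-SAT, and this cannot be done with polynomially many instances. For $3$-compatible colouring, this follows from the equivalence of Bousquet, Lagoutte, and Thomass\'e~\cite{BLT} and the lower bound of G\"o\"os~\cite{Goos}. Our algorithm constructs a cover only as long as the $2$-SAT instances it meets are unsatisfiable, and it uses their refutations to decide where to branch. The algorithm of~\cite{CPPW} avoids covers in another way, by repairing a known solution of a smaller instance.

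Classes of instances defined by forbidden patterns were studied systematically in~\cite{CCCMS}. The second part of Corollary~\ref{cor:monotone} concerns patterns which prescribe only compatible pairs and whose occurrences are injective. Corollary~\ref{cor:monotone} also contrasts with restrictions on the constraint graph, where classes of intermediate complexity exist unless $\mathrm P=\mathrm{NP}$~\cite{BG}.

\section{Preliminaries}

\subsection{Instances and pins}

A \emph{binary instance} $\cI$ consists of a finite set $V$ of variables, a finite list $L_v$ for every $v\in V$, and a relation $R_{uv}\subseteq L_u\times L_v$ for all distinct $u,v\in V$, such that $R_{vu}$ is the converse of $R_{uv}$. Lists and relations are given explicitly. An unconstrained pair has the relation $L_u\times L_v$. We write $n=|V|$, and $d$ for the maximal size of a list. A \emph{solution} is a map $\tau$ with $\tau(v)\in L_v$ and $(\tau(u),\tau(v))\in R_{uv}$ for all distinct $u,v\in V$.

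A \emph{pin} is a pair $(v,a)$ with $a\in L_v$. For a set $\pi$ of pins, $\Sol(\pi)$ is the set of solutions $\tau$ with $\tau(v)=a$ for all $(v,a)\in\pi$. We abbreviate $\pi\cup\{(v,a)\}$ to $\pi+(v,a)$. A family $\Pi$ of supersets of $\pi$ \emph{covers} $\pi$ if
\[
\Sol(\pi)\subseteq\bigcup_{\sigma\in\Pi}\Sol(\sigma).
\]

We call $\pi$ \emph{consistent} if it contains at most one pin for each variable and $(a,b)\in R_{uv}$ for all distinct $(u,a),(v,b)\in\pi$. If $\pi$ is not consistent, then $\Sol(\pi)$ is empty. If it is, the \emph{residual instance} $\cI_\pi$ arises by deleting the pinned variables, and by deleting from the other lists every value which is incompatible with some pin of $\pi$. The solutions of $\cI_\pi$ correspond bijectively to the elements of $\Sol(\pi)$. Every cube of $\cI_\pi$ is a cube of $\cI$.

\subsection{Two-element lists}

Suppose that a two-element set $P_v\subseteq L_v$ has been chosen for every $v\in V$. We call a pin $(v,a)$, and also the value $a$ at $v$, \emph{exceptional} if $a\notin P_v$.

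\begin{definition}\label{def:chain}
A \emph{chain} of length $\ell$ is a sequence of triples $(v_j,t_j,f_j)$, $1\leq j\leq\ell$, such that $P_{v_j}=\{t_j,f_j\}$ for all $j$, and
\[
v_j\neq v_{j+1}\quad\text{and}\quad (t_j,f_{j+1})\notin R_{v_jv_{j+1}}
\]
for all $j<\ell$. A variable may occur several times.
\end{definition}

The following is the characterization of unsatisfiable $2$-CNF formulas by Aspvall, Plass, and Tarjan~\cite{APT}. The translation is given in the appendix.

\begin{lemma}\label{lem:chains}
In polynomial time, one can find either a solution without exceptional values, or a variable $v$ together with, for each $a\in P_v$, a chain of length $\ell$ such that $2\leq\ell\leq 2n$, $v_1=v_\ell=v$, and $t_1=f_\ell=a$.
\end{lemma}

\section{Proof of the main result}

Until Section~\ref{sec:final}, we fix an instance $\cI$ all of whose lists have at least two elements.

\subsection{Boxes}

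\begin{definition}
A \emph{box} is a family $B=(B_v)_{v\in V}$ of sets $B_v\subseteq L_v$ with $|B_v|\leq 2$. For an indexed family $\cB$ of boxes and a set $\pi$ of pins, we write
\[
\cB[\pi]=\{B\in\cB\mid a\in B_v\text{ for all }(v,a)\in\pi\}
\]
for the subfamily of those boxes which \emph{survive} $\pi$.
\end{definition}

Every cube of maximal size will give rise to a box, and a set of pins which no box survives will lower the dimension. The core of the paper is the following statement, which assumes nothing about the instance or about the origin of the boxes.

\begin{proposition}\label{prop:boxes}
Given $\cI$ and a family $\cB$ of $N$ boxes, one can compute, in time polynomial in $|\cI|$ and $N$, either a solution of $\cI$, or a family $\Pi$ which covers $\emptyset$ and satisfies $\cB[\pi]=\emptyset$ for all $\pi\in\Pi$.
\end{proposition}

We shall derive it by iterating the next lemma.

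\begin{lemma}\label{lem:round}
Let $\pi$ be a set of pins with $m:=|\cB[\pi]|\geq 1$. In time polynomial in $|\cI|$ and $N$, one can compute either a solution of $\cI$, or a family $\Pi$ which covers $\pi$ and satisfies
\begin{equation}\label{eq:round}
\sum_{\sigma\in\Pi}|\cB[\sigma]|^{26}\leq\frac12\,m^{26}.
\end{equation}
\end{lemma}

We fix $\pi$ and $m$ as in the lemma, and define the \emph{weight} of a pin by
\[
w(v,a)=\frac{|\cB[\pi+(v,a)]|}{m}.
\]
For every variable $v$, let $P_v$ consist of two values of largest weight, with ties broken arbitrarily. A box has at most two values at $v$, and so the weights at $v$ sum to at most $2$. Hence
\begin{equation}\label{eq:twothirds}
w(v,c)\leq\tfrac23\quad\text{for every exceptional pin }(v,c).
\end{equation}

If Lemma~\ref{lem:chains} yields a solution for this choice of the sets $P_v$, we are done. Otherwise, every solution uses an exceptional pin. Guessing this pin would reduce the number of boxes by a constant factor at the price of up to $nd$ branches, which leads only to quasi-polynomial time. Instead, we search for the pin along the two chains. The search will use few branches in which many boxes survive, and many branches only when few boxes survive.

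\subsection{Segments of chains}

\begin{definition}
A \emph{segment} consists of a chain, two of its positions $l<r$, and a set $\sigma\supseteq\pi$ of pins which contains $(v_l,t_l)$ and $(v_r,f_r)$. We denote it by $(\sigma,l,r)$, suppressing the chain. The positions $j$ with $l<j<r$ are its \emph{interior} positions.
\end{definition}

\begin{observation}\label{obs:exception}
Let $(\sigma,l,r)$ be a segment. Then every $\tau\in\Sol(\sigma)$ takes an exceptional value at $v_j$ for some interior position $j$.
\end{observation}

\begin{proof}
Suppose not. Then $\tau(v_j)\in\{t_j,f_j\}$ for all $l\leq j\leq r$. Since $\tau(v_l)=t_l$ and $\tau(v_r)=f_r$, there is some $j$ with $\tau(v_j)=t_j$ and $\tau(v_{j+1})=f_{j+1}$. This contradicts Definition~\ref{def:chain}.
\end{proof}

To \emph{split} a segment $(\sigma,l,r)$ at an interior position $j$ means to replace it by the two segments
\[
(\sigma+(v_j,t_j),\,j,\,r)\quad\text{and}\quad(\sigma+(v_j,f_j),\,l,\,j),
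\]
called its \emph{$t$-child} and its \emph{$f$-child}, and to \emph{emit} the set $\sigma+(v_j,c)$ for every exceptional value $c$ at $v_j$. The emitted sets and the pin sets of the two children together cover $\sigma$. We allow inconsistent pin sets to arise; they do no harm.

\begin{definition}
Let $q$ be a positive integer, and let $(\sigma,l,r)$ be a segment. An interior position $j$ is \emph{$t$-heavy} for $q$ if at least $m/q$ boxes $B\in\cB[\sigma]$ satisfy $t_j\notin B_{v_j}$. It is \emph{$f$-heavy} for $q$ if at least $m/q$ boxes $B\in\cB[\sigma]$ satisfy $f_j\notin B_{v_j}$. The segment is \emph{$q$-clean} if none of its interior positions is $t$-heavy or $f$-heavy for $q$.
\end{definition}

The threshold $m/q$ always refers to the fixed number $m$. When we pass from a segment to a child, both the interior and the family of surviving boxes can only shrink. Therefore, a position which is heavy in the child is heavy of the same kind in the parent. In particular, the children of a $q$-clean segment are $q$-clean.

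\subsection{Cleaning a segment}

The next lemma is where we use the linear shape of $2$-SAT refutations. Its bounds do not depend on the length of the chain.

\begin{lemma}\label{lem:clean}
Let $q$ be a positive integer. By at most $(q+1)^2$ splits, any segment can be replaced by at most $(q+1)^2$ segments which are $q$-clean.
\end{lemma}

\begin{proof}
We proceed in two phases.

In the first phase, as long as the current segment has a $t$-heavy position, we split it at the \emph{leftmost} such position $j$ and continue with the $t$-child. The interior of the $f$-child lies to the left of $j$. Hence the $f$-child has no $t$-heavy position, and we put it aside. In the $t$-child, at least $m/q$ of the surviving boxes have been lost. There are at most $m$ boxes to lose, so the phase ends after at most $q$ splits. Counting the last current segment, it leaves at most $q+1$ segments, none of which has a $t$-heavy position.

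The second phase is applied to each of these segments. As long as the current segment has an $f$-heavy position, we split it at the \emph{rightmost} such position $j$ and continue with the $f$-child. The interior of the $t$-child lies to the right of $j$, so the $t$-child has no $f$-heavy position. The $f$-child loses at least $m/q$ boxes. As before, there are at most $q$ splits, and they leave at most $q+1$ segments. No $t$-heavy position can reappear, and so all these segments are $q$-clean.

In total, there are at most $q+q(q+1)\leq(q+1)^2$ splits and at most $(q+1)^2$ segments.
\end{proof}

We define the \emph{cost} of a set $\sigma$ of pins to be $(|\cB[\sigma]|/m)^{26}$, and the cost of a split to be the total cost of the sets which it emits.

\begin{lemma}\label{lem:cost}
Every split has cost at most $2\cdot 7^{-5}$. If $q\geq 4$, then every split of a $q$-clean segment has cost at most $2q^{-13}$.
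\end{lemma}

\begin{proof}
Consider a split of $(\sigma,l,r)$ at $j$. For an exceptional value $c$ at $v_j$, put $x_c=|\cB[\sigma+(v_j,c)]|/m$. Since $\sigma\supseteq\pi$, we have $x_c\leq w(v_j,c)$. Thus, $x_c\leq 2/3$ by~\eqref{eq:twothirds}, and $\sum_c x_c\leq 2$. As $(2/3)^5<1/7$, it follows that
\[
\sum_c x_c^{26}\leq 2\,(2/3)^{25}\leq 2\cdot 7^{-5}.
\]

Suppose now that the segment is $q$-clean. A box has at most two values at $v_j$, so if one of them is exceptional, then the box omits $t_j$ or $f_j$. Hence fewer than $2m/q$ boxes of $\cB[\sigma]$ have an exceptional value at $v_j$. With $y=2/q$, we get $x_c\leq y$ for every $c$, and $\sum_c x_c\leq 2y$. Therefore $\sum_c x_c^{26}\leq 2y^{26}$. Finally, $y\leq q^{-1/2}$ because $q\geq 4$.
\end{proof}

\subsection{Escaping all boxes}

We now apply Lemma~\ref{lem:clean} repeatedly, squaring $q$ each time. The number of segments then stays polynomial in the current value of $q$, while the cost of a split decays like a larger power of $1/q$.

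\begin{proof}[Proof of Lemma~\ref{lem:round}]
We may assume that Lemma~\ref{lem:chains} yields a variable $v$ and two chains. We first emit $\pi+(v,c)$ for every exceptional value $c$ at $v$. By the first computation in the proof of Lemma~\ref{lem:cost}, these sets have total cost at most $2\cdot 7^{-5}$. For each $a\in P_v$, we create the segment $(\pi+(v,a),1,\ell)$ on the chain belonging to $a$. This is a segment because $(v_1,t_1)=(v_\ell,f_\ell)=(v,a)$. From now on, the emitted sets together with the pin sets of the current segments always cover $\pi$.

For $i\geq 1$, put $q_i=2^{2^i}$, so that $q_1=4$ and $q_{i+1}=q_i^2$. Let $s\geq 1$ be minimal with $q_s\geq m$. Then $q_s\leq 4m^2$. In \emph{stage} $i$, for $i=1,\ldots,s$, we apply Lemma~\ref{lem:clean} with $q=q_i$ to every current segment.

We have $(q_i+1)^2\leq q_i^3$ and $q_1\cdots q_i=q_i^2/4$. Since we start with two segments, both the number of splits in stage $i$ and the number of segments after stage $i$ are at most
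\begin{equation}\label{eq:count}
2\,(q_1\cdots q_i)^3=q_i^6/32.
\end{equation}

After stage $s$, consider a remaining segment $(\sigma,l,r)$. It is $q_s$-clean, and $m/q_s\leq 1$. Hence $B_{v_j}=\{t_j,f_j\}$ for every $B\in\cB[\sigma]$ and every interior position $j$. We emit $\sigma+(v_j,c)$ for all interior $j$ and all exceptional values $c$ at $v_j$, and we discard the segment. These sets cover $\sigma$ by Observation~\ref{obs:exception}. No box survives any of them, so they have cost $0$.

Let $\Pi$ be the family of all emitted sets. It covers $\pi$, and it remains to bound its cost. By~\eqref{eq:count}, stage $1$ has at most $128$ splits. Together with the sets emitted at the beginning, they contribute at most
\[
129\cdot 2\cdot 7^{-5}<\tfrac14.
\]
For $i\geq 2$, every segment which is split in stage $i$ is $q_{i-1}$-clean. By~\eqref{eq:count} and Lemma~\ref{lem:cost}, stage $i$ contributes at most
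\[
\frac{q_{i-1}^{12}}{32}\cdot 2q_{i-1}^{-13}=\frac{1}{16\,q_{i-1}}.
\]
The sum of these terms over all $i\geq 2$ is less than $1/4$. This proves~\eqref{eq:round}.

There are $O(q_s^6)=O(m^{12})$ splits and segments altogether. Each split emits at most $d$ sets, and each final segment emits at most $2nd$ sets. Heavy positions are found by counting boxes. Hence the procedure runs in polynomial time.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:boxes}]
We build a tree whose nodes are sets of pins, with root $\emptyset$. To every node $\pi$ with $\cB[\pi]\neq\emptyset$, we apply Lemma~\ref{lem:round}. If it returns a solution, we stop. Otherwise, the members of the resulting family become the children of $\pi$.

By~\eqref{eq:round} and induction on $h$, the sum of $|\cB[\pi]|^{26}$ over the nodes at depth $h$ is at most $2^{-h}N^{26}$. Every node to which we apply the lemma contributes at least $1$ to this sum. Thus, the lemma is applied at most $2N^{26}$ times, and the total running time is polynomial. If no solution is found, then the nodes $\pi$ with $\cB[\pi]=\emptyset$ cover the root.
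\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:final}

We describe an algorithm by recursion on $k\geq 0$. Let $\cI$ have dimension at most $k$. If some list is empty, then there is no solution. If some list has one element, we pin it and pass to the residual instance, which does not increase the dimension. We may therefore assume that all lists have at least two elements. If $k=0$, then they have exactly two elements, and Lemma~\ref{lem:chains} decides the instance: by Observation~\ref{obs:exception}, the two chains exclude any solution.

Let $k\geq 1$. For every $k$-cube $Q$ of $\cI$, with variables $x_1,\ldots,x_k$ and sets $T_1,\ldots,T_k$, we define $B^Q$ as follows. If $v\in\{x_1,\ldots,x_k\}$, then $B^Q_v=\emptyset$. Otherwise,
\[
B^Q_v=\{b\in L_v\mid T_i\times\{b\}\subseteq R_{x_iv}\text{ for all }i\leq k\}.
\]
If $B^Q_v$ had three elements, they would extend $Q$ to a $(k+1)$-cube. Hence $B^Q$ is a box. Let $\cB$ be the family of all these boxes. It has $N\leq(nd^3)^k$ members and can be computed in time $|\cI|^{O(k)}$.

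We apply Proposition~\ref{prop:boxes}. If it returns a solution, we are done. Otherwise, we obtain a family $\Pi$ which covers $\emptyset$. Then $\cI$ has a solution if, and only if, $\cI_\pi$ has one for some consistent $\pi\in\Pi$.

We claim that every such $\cI_\pi$ has dimension at most $k-1$. Suppose that $Q$ is a $k$-cube of $\cI_\pi$. Then $Q$ is a $k$-cube of $\cI$, none of its variables is pinned by $\pi$, and each of its values is compatible with every pin of $\pi$. This means that $b\in B^Q_v$ for every $(v,b)\in\pi$. So $B^Q$ survives $\pi$, contradicting $\cB[\pi]=\emptyset$.

We solve all the instances $\cI_\pi$ recursively. A call takes time $|\cI|^{O(k)}$ apart from its recursive calls, of which there are $|\cI|^{O(k)}$. The depth of the recursion is at most $k$. Hence the total time is $|\cI|^{O(k^2)}$.\qed

\appendices
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:chains}}

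Regard the two non-exceptional pins at a variable as complementary literals. Every incompatible pair of such pins gives a clause of length two. The satisfying assignments of the resulting formula are the solutions without exceptional values. Its implication graph has $2n$ vertices. For $u\neq v$, it has an arc from $(u,a)$ to $(v,b)$ exactly when $a$ is incompatible with the element of $P_v\setminus\{b\}$.

By~\cite{APT}, one can find in polynomial time either a satisfying assignment, or two complementary literals $(v,a)$ and $(v,b)$ in the same strongly connected component. In the latter case, take a simple path $(v_1,t_1),\ldots,(v_\ell,t_\ell)$ from $(v,a)$ to $(v,b)$, and let $f_j$ be the element of $P_{v_j}\setminus\{t_j\}$. This is a chain with $t_1=f_\ell=a$ and $2\leq\ell\leq 2n$. A path in the opposite direction gives the chain for $b$.\qed

\subsection{Proof of Corollary~\ref{cor:monotone}}

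If the dimension is bounded on $\cC$, then Theorem~\ref{thm:main} applies. Otherwise, let $G$ be a graph with $k$ vertices. Some member of $\cC$ has a $k$-cube. By deleting everything else and renaming, we see that $\cC$ contains the instance whose variables are the vertices of $G$, whose lists are $\{1,2,3\}$, and whose relations are all full. Removing the pairs $(a,a)$ on the edges of $G$, we obtain a member of $\cC$ whose solutions are the $3$-colourings of $G$. This instance is computed from $G$ alone, so we have a polynomial-time reduction from $3$-colourability.

For the second part, the class $\cC$ is monotone because the relation of being below is transitive. If some member of $\cH$ has $k$ variables and only lists of size at most three, then it is below every instance with a $k$-cube. Hence the dimension is bounded on $\cC$. If there is no such member, then $\cC$ contains every instance with three-element lists, and the dimension is unbounded.\qed

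\subsection{Proof of Corollary~\ref{cor:full}}

For item~(1), the sets $T_1,\ldots,T_k$ of a cube are pairwise distinct, since $T_i=T_j$ with $i\neq j$ would give a relation of $\Gamma$ containing $T_i\times T_i$. Hence all instances have dimension at most $\binom{|D|}{3}$, and Theorem~\ref{thm:main} applies.

For item~(2), suppose that some relation of $\Gamma$ contains $T\times T$, where $|T|=3$. Then $\Gamma$ contains both $T\times T$ and the disequality relation on $T$. With all lists equal to $T$, these two relations express $3$-colourability. Membership in NP is clear.

For item~(3), we may assume by item~(1) that $|D|=3$ and $D\times D\in\Gamma$. Let $\Gamma'$ be the language consisting of $\Gamma$ and all subsets of $D$. By Bulatov's theorem on languages containing all unary relations~\cite{Bul11}, the ordinary CSP over $\Gamma'$ is in P or NP-complete. In the first case, $\Full(\Gamma)$ is in P, being a restriction of it.

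In the second case, we use the theorem of Kun~\cite{Kun} that the CSP over a finite language reduces, in deterministic polynomial time, to its restriction to instances of girth larger than any fixed constant. In an instance of girth larger than two, no binary constraint repeats a variable, and no two binary constraints have the same two variables. Putting $D\times D$ on every unconstrained pair turns such an instance into an equivalent instance of $\Full(\Gamma)$. Hence $\Full(\Gamma)$ is NP-complete.\qed

\subsection{Higher arities}

An \emph{$r$-ary instance} has a list for each variable and a relation for each set of $r$ variables. Monotone classes are defined as before, with tuples in place of pairs.

\begin{proposition}\label{prop:arity}
Let $r\geq 3$. The CSP restricted to any monotone class $\cC$ of $r$-ary instances is solvable in polynomial time or NP-hard.
\end{proposition}

\begin{proof}
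Call a set $X$ of variables \emph{free} if there are two-element sets $S_x\subseteq L_x$, for $x\in X$, such that every assignment in $\prod_{x\in X}S_x$ satisfies all constraints within $X$. If the members of $\cC$ have arbitrarily large free sets, then by monotonicity $\cC$ contains all $r$-ary instances with lists $\{0,1\}$. The problem is then NP-hard by a reduction from $r$-SAT.

Otherwise, let $k$ bound the size of the free sets. We use Natarajan's lemma~\cite{Nat,HL}. It implies that a set of assignments to $n$ variables with lists of size at most $d$ has at most $(2nd)^{2k}$ elements, provided that its projection to no $k+1$ variables contains a product of two-element sets. Order the variables, and let $H_i$ be the set of solutions of the subinstance on the first $i$ of them. A product as above in a projection of $H_i$ would give a free set of size $k+1$. Hence $|H_i|\leq(2nd)^{2k}$ for all $i$. We compute $H_{i+1}$ from $H_i$ by trying all values of the next variable, and we accept if $H_n$ is non-empty.
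\end{proof}

\end{document}
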